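# Randomized metric distortion 2.123

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every election has a lottery with metric distortion at most 2.123. The best previous bound was 2.1248, and the $g$-stable lotteries behind that bound cannot do better than 2.1232. Our lottery is an equilibrium in which candidates carry prices that adapt to the profile. An uncrossing argument reduces its analysis to inequalities about one or two sets of candidates.

## 1. Introduction

Finitely many voters rank a finite set $C$ of candidates. A pseudometric $d$ on voters and candidates is *consistent* if $i\succ_v j$ implies $d(v,i)\le d(v,j)$. Write $\mathrm{SC}(i)=\mathbb E\,d(v,i)$. Unless stated otherwise, $\mathbb E$ and $\Pr$ refer to a uniformly random voter $v$. The *distortion* of a lottery $p$ is the supremum of $\sum_i p_i\mathrm{SC}(i)/\min_i\mathrm{SC}(i)$ over consistent $d$.

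No randomized rule guarantees distortion below about 2.11264 [1]. The known upper bounds below 3 developed as follows.

| Bound | Source |
|---|---|
| 2.75271 | Charikar, Ramakrishnan, Wang and Wu [2] |
| 2.5 | Frank [3], and independently Ye [4] |
| 2.1441, later 2.13609 | Shah [5] |
| 2.1248 | Cai, Frank, Hastings, Ramakrishnan, Wang and Ye [6] |

The last bound uses a $g$-stable lottery and a computer-verified certificate. The same paper shows that no choice of $g$ gives distortion better than 2.1232. We go below both numbers.

**Theorem.** *Every profile has a lottery with distortion at most $2.123$.*

The optimal constant remains open.

**What is new.** A $g$-stable lottery scores positions in every ranking by one fixed function. We add prices on first places, and a fixed point moves these prices to the most violated sets of candidates. Violation is supermodular, so most violated sets can be merged unless their union is large. We then use two facts that are invisible when sets are treated one at a time. Three disjoint sets cannot all have many supporters, and two sets cannot both occupy the bottom of one ranking.

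**What is borrowed.** Lemma 1 refines the biased-metric and level-set method of [1, 2]. Laying out a ranking on an interval and scoring its positions comes from [7]. Proving voter-by-voter inequalities whose corrections cancel at equilibrium follows [5, 6]. Uncrossing is a standard technique. The only external theorem we use is Kakutani's.

Decimals in definitions are exact. Every numerical check is an evaluation of an explicit rational expression.

## 2. Notation

Set
$$\lambda=0.5615,\quad c=1-\lambda,\quad L=1+\lambda,\quad a=0.0232,\quad R=0.0165 .$$
Let $e$ interpolate linearly between the following *nodes*, with $e=0$ beyond $0.44$. Put $F(s)=\int_0^s e$.

| $s$ | 0 | .05 | .10 | .16 | .20 | .24 | .28 | .33 | .44 |
|---|---|---|---|---|---|---|---|---|---|
| $e$ | .5615 | .33131 | .175 | .056 | .027 | .013 | .0056 | .0015 | 0 |
| $F$ | 0 | .02232025 | .034978 | .041908 | .043568 | .044368 | .04474 | .0449175 | .045 |

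The function $e$ is convex and nonincreasing. Define
$$f=\lambda-e,\qquad E=0.045-F,\qquad D(s)=\lambda s-F(s),\qquad k(s)=c-s+e(s).$$
Then $k$ is decreasing, $\int_0^1k=-R$, and $f(s)\le4.6038s$.

Given a lottery $p$, voter $v$ lays out the candidates on $[0,1]$ from best to worst, giving $i$ an interval of length $p_i$. Let $k_v(i)$ be the average of $k$ on that interval, or its value at that point if $p_i=0$.

For nonempty $I\subseteq C$, let $I_v$ be the union of its intervals, and let $\mathrm{plu}(I)$ be the fraction of voters whose favourite lies in $I$. For a voter $v$ define:

- $\sigma$, the mass of the longest initial segment of her ranking contained in $I$;
- $\tau$, the mass of the shortest initial segment containing $I$;
- $z=1-\tau$ and $\hat z=z+e(\tau)$.

Thus $\sigma\le p(I)\le\tau$. Put
$$\Psi_v(I)=\hat z-e(\sigma),\qquad \Psi(I)=\mathbb E\,\Psi_v(I).$$
Call $I$ *violated* if $\Psi(I)>0$.

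For $o\in I$, put $\Psi_v^o(I)=\Psi_v(I)$ if $v$ ranks $o$ above every candidate outside $I$, and $\Psi_v^o(I)=k(\tau)=\hat z-\lambda$ otherwise. Note that $\Psi_v^o\le\Psi_v$.

## 3. From metrics to sets

**Lemma 1.** *If $\mathbb E\,\Psi_v^o(I)\le0$ whenever $o\in I\subseteq C$, then $p$ has distortion at most $1+2\lambda=2.123$.*

*Proof.* Fix a consistent $d$ and an optimal candidate $o$. Put $x_i=d(o,i)$ and $I_h=\{i:x_i\le h\}$. Fix a voter $v$. If $i\succeq_v j$, then $d(v,i)\le d(v,o)+x_j$, and so $x_i-x_j\le2d(v,o)$. The first inequality gives
$$\sum_i p_i\,d(v,i)-d(v,o)\le\sum_i p_i\min_{j\preceq_v i}x_j=\int_0^\infty z(I_h)\,dh .$$

Draw $S$ with $\Pr[S>s]=e(s)/\lambda$. Let $b$ be the worse, for $v$, of $o$ and the candidate at position $S$. Call $h\geq0$ *cut* if
$$\min_{j\preceq_v b}x_j\le h<\max_{i\succeq_v b}x_i .$$
The cut levels have total length at most $2d(v,o)$.

Level $h$ is cut when $\sigma(I_h)<S<\tau(I_h)$. If $v$ ranks some candidate outside $I_h$ above $o$, it is cut whenever $S<\tau(I_h)$. Hence $z(I_h)-\lambda\Pr_S[h\text{ is cut}]\le\Psi_v^o(I_h)$. Integrating over $h$,
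$$\sum_i p_i\,d(v,i)-(1+2\lambda)d(v,o)\le\int_0^\infty\Psi_v^o(I_h)\,dh .$$
Now average over $v$. ∎

## 4. The lottery

Let $\mathcal R=\{r:0\le r_i\le a\,\mathrm{plu}(i),\ \sum_i r_i=R\}$, which is nonempty. Call a nonempty set *tight* if it maximizes
$$\widetilde\Psi(I)=\Psi(I)-20\,(p(I)-0.44)_+ .$$

**Lemma 2.** *There are a lottery $p$, prices $r\in\mathcal R$, and a distribution $\nu$ on tight sets such that $r$ maximizes $\sum_I\nu_I\,r(I)$ over $\mathcal R$, and*
$$\mathbb E\,k_v(i)\le0\quad\text{for all }i,\qquad r(I)=-\mathbb E\int_{I_v}k\quad\text{for all }I. \tag{1}$$

*Proof.* Write $K_i=\mathbb E\,k_v(i)$ and $n_i=(K_i)_++(p_iK_i+r_i)_+$. Map $(p,r,\nu)$ to the set of triples $(p',r',\nu')$ where:

- $p'_i=(p_i+n_i)/(1+\sum_jn_j)$;
- $r'$ maximizes $\sum_I\nu_I\,r'(I)$ over $\mathcal R$;
- $\nu'$ is supported on the sets that are tight for $p$.

All the functions involved are continuous, so Kakutani's theorem gives a fixed point. There $n_i=p_i\sum_jn_j$. Moreover,
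$$\sum_i(p_iK_i+r_i)=\int_0^1k+R=0 .$$
If $\sum_jn_j>0$, then each summand with $p_i>0$ is positive and the others are nonnegative, a contradiction. So every $n_i$ is zero. Hence $K_i\le0$, and all the summands vanish. ∎

Our rule outputs this $p$. Fix $p,r,\nu$ from now on.

## 5. Large sets

**Lemma 3.** *If $0.44\le p(I)\le\frac12$, then $\Psi(I)\le0$. If $p(I)>\frac12$ and $o\in I$, then $\mathbb E\,\Psi_v^o(I)\le0$.*

*Proof.* Put $J=C\setminus I$, $\varepsilon=p(I)$, $\mu=1-\varepsilon\le0.56$, and
$$U(\mu)=a+F(\mu)+(1-\lambda/2)\mu-\mu^2/2 .$$
This function is concave and increasing, and $U(0.56)<\lambda^2$.

Suppose first that $\mu<\frac12$. Put $\theta=U(\mu)/\lambda^2$, $w=\theta(\lambda-\mu)+\mu/2>0$, and $\alpha=(1-\theta)\mu\geq 0$. We claim that every voter satisfies
$$w\Psi_v^o(I)-\alpha k_v(o)+\int_{J_v}k+a\,\mathbf 1[v\text{'s favourite is in }J]\le0. \tag{2}$$
This suffices. By (1) and $r(J)\le a\,\mathrm{plu}(J)$, the terms after the first have nonnegative total expectation.

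We have $e(\tau)=0$. The set $J_v$ lies after $\sigma$, and mass $z$ of it lies after all of $I_v$. Therefore
$$\int_{J_v}k\le\mu(c-\mu/2)-\sigma(\mu-z)-\varepsilon z+Z(\sigma),\qquad Z(\sigma):=\int_\sigma^{\sigma+\mu}e .$$

*Case 1: some member of $J$ is ranked above $o$.* Here $k_v(o)\ge k(\tau)=z-\lambda$, and $0\le w-\alpha=\theta\lambda-\mu/2\le\varepsilon$. So the left side of (2) is at most $U(\mu)-\theta\lambda^2\le0$.

*Case 2: $o$ is ranked above all of $J$.* Here $k_v(o)\ge k(\sigma)$ and the indicator vanishes. The resulting bound is affine in $z\in[0,\mu]$.

At $z=\mu$, using $\sigma\le\varepsilon$, it is at most $Z(\sigma)-(w+\alpha)e(\sigma)$. This is nonpositive, because $w+\alpha\ge\min(\mu,0.28)$ and, by convexity of $e$, $Z\le\min(\mu,0.22)\,e$.

At $z=0$, writing $e=e(\sigma)$, we need
$$\theta\big((c-\sigma+2e)\mu-\lambda e\big)\le\tfrac12\mu^2+\tfrac32e\mu-Z(\sigma). \tag{3}$$
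Since $Z$ is convex, it suffices to check (3) at the nodes. It is trivial for $\sigma\ge0.44$. Its right side is nonnegative, so we may replace $\theta$ by any upper bound.

We use the tangent to $U/\lambda^2$ at the point $\mu_0$ in the table, with coefficients rounded up. We use $Z\le\mu e$ in the first row and $Z\le E(\sigma)$ in the others. The last column is a lower bound on the right side of (3) minus the left side, after these replacements.

| $\sigma$ | $\mu_0$ | bound on $\theta$ | lower bound |
|---|---|---|---|
| .33 | .026 | $.0796+3.601\mu$ | $.09848\mu^2-.005093\mu+.000067$ |
| .28 | .075 | $.1163+2.847\mu$ | $.01686\mu^2-.002385\mu+.000105$ |
| .24 | .15 | $.2041+2.047\mu$ | $.04044\mu^2-.01138\mu+.000857$ |
| .20 | .24 | $.2958+1.562\mu$ | $.04311\mu^2-.02235\mu+.003052$ |
| .16 | .37 | $.4322+1.111\mu$ | $.06615\mu^2-.04984\mu+.01049$ |
| .10 | .5 | $.6128+.696\mu$ | $.0208\mu^2-.0911\mu+.0501$ |
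| .05 | .5 | $.6128+.696\mu$ | $-.232\mu^2-.018\mu+.091$ |
| 0 | .5 | $.6128+.696\mu$ | $-.587\mu^2+.104\mu+.148$ |

The first five quadratics have negative discriminant, and the last three are positive on $[0,\frac12]$. This proves (2).

For $\frac12\le\mu\le0.56$, repeat the argument with $\theta=1$, $\alpha=0$, and $\Psi_v$ in place of $\Psi_v^o$. Case 1 is now that the voter's favourite lies in $J$. Inequality (3) follows from
$$\mu(c-\sigma+e/2)-\mu^2/2+E(\sigma)-\lambda e\le0 .$$
At $\sigma=0,\ .05,\ .10,\ .16$, the maxima over $\mu$ are at most $-.024,\ -.009,\ -.0002,\ -.0001$. At the later nodes they are below $-.012$. ∎

## 6. One violated set

For a mass $\varepsilon\in(0,0.44]$ and a real parameter $\eta$, put $\mu=1-\varepsilon$ and
$$\pi=\frac{\lambda}{L-\varepsilon},\qquad \rho=\pi D(\varepsilon)-\frac{\varepsilon^2}2,\qquad t=\frac{D(\varepsilon)+\eta}{L-\varepsilon},\qquad w=\varepsilon-t,$$
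$$Q=\lambda t-\frac{\varepsilon^2}2=\rho+\eta\pi,\qquad H(\sigma)=wf(\sigma)-F(\sigma)-\sigma\mu .$$
Substitution gives the identity
$$H(\sigma)+\eta=(t-\sigma)\mu+\int_\sigma^\varepsilon e-we(\sigma). \tag{4}$$

For a set $I$ of mass $\varepsilon$ and a voter $v$, define
$$\phi=w\Psi_v(I)-\int_{I_v}k .$$
If $I$ is violated and $w>0$, then $\mathbb E\phi>r(I)$ by (1). Let $\mathrm{sp}$ be the area of $\{(s,s'):s\in I_v,\ s'\notin I_v,\ \sigma<s<s'<\tau\}$.

**Lemma 4.** *Every voter satisfies $\phi\le Q+H(\sigma)-(t-\sigma)\hat z-\mathrm{sp}$. If $\sigma\ge t$, then $\phi\le Q-\eta$.*

*Proof.* Counting pairs of positions gives
$$\int_{I_v}(1-s)\,ds=\varepsilon^2/2+\sigma\mu+(\varepsilon-\sigma)z+\mathrm{sp}.$$
Also $\int_{I_v}e\ge F(\sigma)+(\varepsilon-\sigma)e(\tau)$. These prove the first claim. If $\sigma\ge t$, then $\hat z\le\mu+e(\sigma)$ and (4) give
$$H(\sigma)+\eta+(\sigma-t)\hat z\le\big((\varepsilon-\sigma)-w+(\sigma-t)\big)e(\sigma)=0 .\qquad∎$$

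We now fix some auxiliary functions. Let $\bar\eta(\varepsilon)$ vanish for $\varepsilon\le0.15$ and interpolate linearly through
$$(0.15,0),\quad(0.26,0.034),\quad(0.38,0.034),\quad(0.434,0.0178).$$
Call $(\varepsilon,\eta)$ *admissible* if $0<\varepsilon\le0.434$ and $0\le\eta\le\bar\eta(\varepsilon)$. Put
$$u=(\varepsilon-0.35)_+,\qquad\delta=0.13u,\qquad\delta_\sigma=\delta\,\mathbf 1[\sigma>0],\qquad X=\delta\,(0.317-2.08u),$$
$$\kappa_0=(0.013+\eta)/\lambda,\qquad\kappa=\kappa_0+0.12\,(\varepsilon-0.345)_+ .$$
For two masses $0<\varepsilon_2\le\varepsilon_1\le0.434$, subscripts indicate which mass is used. Define
$$\Gamma(\eta)=Q_1+Q_2-\eta+X_1+X_2,\qquad \eta^\circ=\min(\bar\eta_1,\bar\eta_2),\qquad \eta^*=\frac{\varepsilon_1D(\varepsilon_2)}{L-\varepsilon_1-\varepsilon_2}.$$

The next lemma concerns only these explicit functions. It is proved in Section 9.

**Lemma 5.**

**(i)** *Let $\eta=-a$. Then $Q\le0$, and $H\le a$ on $[0,\varepsilon]$. If $\varepsilon\ge0.35$ and $s_0=0.0183-0.143u$, then for $\sigma\in[0,\varepsilon]$,*
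$$H(\sigma)+\tfrac12(\sigma-t)_+\le a-s_0,\qquad Q+a-R\le(0.317-2.08u)\,s_0 .$$
*If $\varepsilon\ge0.434$, then $Q+a-R<0$.*

**(ii)** *For admissible $(\varepsilon,\eta)$ we have $0<t<\min(\varepsilon,0.2)$. For $\sigma\in[0,\varepsilon]$:*

- **(A)** $H(\sigma)+3.1\eta\sigma\le\delta_\sigma$.
- **(B)** $H(\sigma)+\eta-\kappa_0e(\sigma)\le\delta_\sigma$.
- **(C)** $H(\sigma)+\frac12(\sigma-t+\kappa)\le\delta_\sigma$ *if $\varepsilon\ge0.15$, and $H(\sigma)+\sigma/2\le0$ otherwise.*
- **(D)** $H(\sigma)+\eta\le\frac12(t-\sigma)$ *if $\varepsilon\ge0.35$ and $\sigma\le t$.*
- **(E)** *Let $\sigma\in(0,t)$ be a node. If $\varepsilon\le0.33$, then $H(\sigma)+\eta\sigma/t\le0$. Otherwise $H(\sigma)+\eta-(t-\sigma)(0.15+\frac{55}{17}\eta)\le\delta$.*

**(iii)** *For masses at most $0.434$: $\rho+X<R$, $\Gamma(\eta^\circ)\le R$, and $\Gamma(\min(\eta^\circ,\eta^*))\le R$.*

**(iv)** *For admissible pairs with $\varepsilon\ge0.15$, we have $t(\frac12-\varepsilon)\ge0.0102$. If $\varepsilon_2<0.15$, $\varepsilon_1+\varepsilon_2>\frac12$ and $\eta=0$, then $\Gamma(0)+\zeta\le R$, where*
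$$\zeta=\max\big\{0,\ \tfrac12(\kappa_0-t_2),\ 0.0102-t_2(\tfrac12-\varepsilon_2)\big\}.$$

**Lemma 6.** *Let $I$ be violated, of mass $\varepsilon\le0.44$, and put $q=\Pr[\sigma>0]\le\mathrm{plu}(I)$. Then $0<\varepsilon<0.434$ and*
$$r(I)<qD(\varepsilon)-\varepsilon^2/2,\qquad r(I)<aq. \tag{5}$$
*If $\varepsilon\ge0.35$, then $\Pr[\sigma>0,\ \tau\ge\frac12]\le0.317-2.08u$.*

*Proof.* If $\varepsilon=0$, then $\Psi_v(I)=k(\tau)\le k_v(i)$ for any $i\in I$. By (1), $I$ would not be violated.

Take $\eta=-D(\varepsilon)$, so that $t=0$. Lemma 4 gives $\phi\le D(\varepsilon)\mathbf 1[\sigma>0]-\varepsilon^2/2$. This proves the first inequality in (5), and also the second when $D(\varepsilon)\le a$.

Otherwise take $\eta=-a$, so that $0<t<\varepsilon$. Lemmas 4 and 5(i) give $\phi\le Q+a\mathbf 1[\sigma>0]$ with $Q\le0$. Hence $r(I)<aq$.

If $\varepsilon\ge0.35$, this bound on $\phi$ improves by $s_0$ when $\sigma>0$ and $\tau\ge\frac12$, since then $\hat z\le\frac12$. Therefore
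$$R-a(1-q)\le r(I)<Q+aq-s_0\Pr[\sigma>0,\ \tau\ge\tfrac12].$$
The remaining claims follow from Lemma 5(i). ∎

## 7. Uncrossing

Let $\Lambda=\max_I\widetilde\Psi(I)$. If $\Lambda\le0$, Lemmas 1 and 3 prove the theorem. **Suppose for a contradiction that $\Lambda>0$.**

Since $\Psi\le1$, a tight set has mass at most $\frac12$ and is violated. By Lemmas 3 and 6, its mass is below $0.434$, and so $\Psi(I)=\Lambda$.

Every $j$ with $r_j>0$ lies in a tight set. Indeed, by (5), a set in the support of $\nu$ contains some $i$ with $r_i<a\,\mathrm{plu}(i)$. If $j$ lay in no tight set, moving price from $j$ to $i$ would contradict the optimality of $r$.

Let $I_1,\dots,I_n$ be the inclusion-maximal tight sets. Their union therefore has price $R$.

Suppose two of them, say $I_1$ and $I_2$, intersect. For each voter put
$$\sigma^+=\max(\sigma_1,\sigma_2),\qquad \Psi_v^-=\min(\hat z_1,\hat z_2)-e(\sigma^+).$$
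The intersection has $\sigma=\min\sigma_i$ and $\tau\le\min\tau_i$. The union has $\sigma\ge\sigma^+$ and $\tau=\max\tau_i$. Hence
$$\Psi_v(I_1)+\Psi_v(I_2)\le\Psi_v(I_1\cap I_2)+\Psi_v^-,\qquad \Psi_v^-\le\Psi_v(I_1\cup I_2).$$
Since $\Psi(I_1\cap I_2)\le\Lambda$, we get $\Psi(I_1\cup I_2)\ge\mathbb E\Psi_v^-\ge\Lambda$. If the union had mass at most $\frac12$, Lemma 3 would make it tight, contradicting maximality. Thus
$$p(I_1\cup I_2)>\tfrac12\qquad\text{and}\qquad\mathbb E\Psi_v^->0. \tag{6}$$

Section 8 rules out intersecting sets, and also $n\le2$. Here we rule out **$n\ge3$ pairwise disjoint sets**.

In that case $\sum_iq_i\le1$. The function
$$h(q)=\max_{0\le\varepsilon\le0.44}\big(qD(\varepsilon)-\varepsilon^2/2\big)$$
is convex. It vanishes for $q\le0.217$, because $f(s)\le4.6038s$. So (5) gives $q_i>0.217$.

For $q=0.427$ the maximum is attained at $\varepsilon=0.2331\ldots$, and $h(0.427)<0.00982$. The line $\ell(q)=R(q-0.217)/0.349$ satisfies $\ell(0.427)>0.00992>0.427a$. So $\ell$ dominates $h$ on $[0.217,0.427]$, and dominates $aq$ beyond that. By (5),
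$$R=\sum_ir(I_i)<\sum_i\ell(q_i)\le R\,\frac{1-3\cdot0.217}{0.349}=R,$$
a contradiction.

## 8. One or two sets

For a tight set $I$ and an admissible $\eta$, put
$$g=\phi-\delta\,\mathbf 1[\sigma>0,\ \tau\ge\tfrac12].$$
By Lemma 6,
$$\mathbb Eg>r(I)-X. \tag{7}$$

Call a voter *light* for $I$ if $g\le Q-\eta$. By Lemma 4, a voter who is not light has $\sigma<t$. If $\delta>0$, she also has $\tau\ge\frac12$, by (D). Thus, whenever a voter is not light, or has $\sigma=0$, or has $\tau\ge\frac12$,
$$g\le Q+H(\sigma)-\delta_\sigma-(t-\sigma)\hat z-\mathrm{sp}. \tag{8}$$

**One set.** If $n=1$, take $\eta=0$. By (8) and (A), every voter has $g\le\rho$. Then (7) gives $R<\rho+X$, contradicting Lemma 5(iii).

For two sets, label them so that $\varepsilon_2\le\varepsilon_1$, and use a common $\eta$. Write $V=Q_1+Q_2-\eta$ and $z^-=\min(z_1,z_2)$. Throughout, $\{i,j\}=\{1,2\}$.

**Lemma 7.** *Fix a voter with $h_i:=t_i-\sigma_i\ge0$ for $i=1,2$. Let $A_i$ be the part of $(I_i\setminus I_j)_v$ after $\sigma_i$, and let $b_i$ be its length. Then*
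$$h_1z_1+h_2z_2+\mathrm{sp}_1+\mathrm{sp}_2\ge(h_1+h_2)z^-+\min(h_1b_2,\ h_2b_1,\ b_1b_2).$$

*Proof.* Say $\tau_i\le\tau_j$, and let $y$ be the length of the part of $A_j$ after $\tau_i$. Then $z_i\ge z^-+y$. A pair consisting of a point of $A_i$ and a point of $A_j$ before $\tau_i$ is counted by $\mathrm{sp}_i$ or by $\mathrm{sp}_j$. So the left side is at least $(h_1+h_2)z^-+h_iy+b_i(b_j-y)$. ∎

### Two disjoint sets

Suppose $n=2$ and the sets are disjoint. Take $\eta=\min(\eta^\circ,\eta^*)$. We show that every voter has $g_1+g_2\le V$. Then (7) gives $R<\Gamma(\eta)$, contradicting Lemma 5(iii).

The inequality $\eta\le\eta^*$ says that $t_2\varepsilon_1\ge\eta$. Since $D(x)/x$ is increasing, it also gives $t_1\varepsilon_2\ge\eta$.

Fix a voter. By disjointness, $\sigma_j=0$ for some $j$, and then $g_j\le Q_j$. If she is light for $I_i$, we are done. Otherwise $\sigma:=\sigma_i<t_i$, and (8) and Lemma 7 give
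$$g_1+g_2-V\le Y(\sigma)-\delta_i\mathbf 1[\sigma>0],$$
where
$$Y(\sigma)=H_i(\sigma)+\eta-\min\{(t_i-\sigma)\varepsilon_j,\ t_j(\varepsilon_i-\sigma)\}.$$
We have $Y(0)\le0$, and $Y(t_i)\le0$ by (4). As $Y$ is convex between nodes, it remains to show $Y\le\delta_i$ at the nodes in $(0,t_i)$.

- If $\eta=0$, use (A).
- If $\varepsilon_i\le0.33$, the minimum is at least $\eta(1-\sigma/t_i)$. Use (E).
- If $\varepsilon_i>0.33$ and $\eta>0$, then $\varepsilon_j\ge0.15+\frac{55}{17}\eta$, since $\eta\le\bar\eta_j$. Also $t_j(\varepsilon_i-\sigma)\ge\eta(1-3.1\sigma)$. Use (E) and (A).

### Two intersecting sets

Suppose $I_1$ and $I_2$ intersect, with $n$ arbitrary. Take $\eta=\eta^\circ$, and evaluate $\kappa$ at the smaller mass $\varepsilon_2$. Let $\zeta$ be as in Lemma 5(iv) if $\varepsilon_2<0.15$, and let $\zeta=0$ otherwise. In both cases $\Gamma(\eta)+\zeta\le R$.

By (6), every voter has $z^-<\frac12$ and $\Psi_v^-=z^--e(\sigma^+)$. Define
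$$T=g_1+g_2+\kappa\Psi_v^-+a\,\mathbf 1[\sigma^+=0].$$
The price outside $I_1\cup I_2$ is at most $a\Pr[\sigma^+=0]$. So (6) and (7) give $\mathbb ET>R-X_1-X_2$. For a contradiction, it suffices to show that every voter has $T\le V+\zeta$.

*Voters with $\sigma^+=0$.* Here $b_j=p(I_1\cup I_2)-\varepsilon_i\ge\frac12-\varepsilon_i$. Lemma 5(iv) gives $t_ib_j\ge0.0102-\zeta$ for both $i$. Also $b_1b_2\ge0.066(\frac12-\varepsilon_2)$. Hence
$$\min(t_1b_2,\,t_2b_1,\,b_1b_2)\ge0.0102-0.12\lambda(\varepsilon_2-0.345)_+-\zeta=a+\eta-\kappa\lambda-\zeta .$$
By (C) at $\sigma=0$, we have $\kappa\le t_1$. Now (8) and Lemma 7 give $T\le V+\zeta$.

*Voters with $\sigma^+>0$.* Suppose the voter is not light for $I_j$, or that $\tau_j\ge\tau_i$. Then (8) gives
$$g_j+\kappa z^-\le Q_j+H_j(\sigma_j)-\delta_j\mathbf 1[\sigma_j>0]+(\sigma_j-t_j+\kappa)z^-\le Q_j+\zeta. \tag{9}$$
The last step uses (A) at $z^-=0$ and (C) at $z^-=\frac12$.

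- If she is light for both sets, apply (9) to the set with larger $\tau$.
- If she is light for exactly one set, apply (9) to the other.
- If she is light for neither, choose $i$ with $\sigma_i=\sigma^+$. Then (8) and (B) give $g_i-\kappa e(\sigma^+)\le Q_i-\eta$. Apply (9) to $j$.

In each case $T\le V+\zeta$.

All cases are contradictory, so $\Lambda\le0$. The theorem follows once Lemma 5 is proved.

## 9. Proof of Lemma 5

### Two tools

Along a line of slope $\eta'$ in the $(\varepsilon,\eta)$-plane,
$$t'=\frac{f(\varepsilon)+\eta'+t}{L-\varepsilon},\qquad t''=\frac{f'(\varepsilon)+2t'}{L-\varepsilon}.$$
Fix $\eta\in[-a,0.034]$. Then $t'<0.69$, so $w$ and $H(\sigma)$ are nondecreasing in $\varepsilon$. If $\eta\ge0$, then $t$ is convex.

Between consecutive nodes, bound $t''$ by its value at the right endpoint. This gives $Q''\le-0.33$ on $[0.16,0.33]$ and $Q''\le-0.3$ on $[0.16,0.44]$. On the latter interval, therefore,
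$$Q(\varepsilon)\le Q(\varepsilon_0)+Q'(\varepsilon_0)(\varepsilon-\varepsilon_0)-0.15(\varepsilon-\varepsilon_0)^2. \tag{T1}$$
We use the following values, rounded to the digits shown.

| $\varepsilon_0$ | $\eta$ | $Q$ | $Q'$ |
|---|---|---|---|
| .27 | $-a$ | −.000047 | −.000931 |
| .39 | $-a$ | −.0037706 | −.059502 |
| .434 | $-a$ | −.0067826 | −.076899 |
| .20 | 0 | .0083460 | .041254 |
| .24 | 0 | .0096072 | .022119 |
| .28 | 0 | .0100841 | .002030 |
| .39 | 0 | .0073492 | −.050010 |
| .30 | .034 | .0251550 | .003776 |

On $[0,0.16]$ we have $\pi>0.359$ and $f(\varepsilon)\ge3.15\varepsilon$. So $\rho$ is increasing there, and $\rho\le\rho(0.16)<0.006404$.

**(T2)** Suppose $\psi''\ge-2\gamma^2$ on an interval of length $\Delta$, and its endpoint values are at most $-m_0$ and $-m_1$. If $\sqrt{m_0}+\sqrt{m_1}\ge\gamma\Delta$, then $\psi\le0$ throughout. Indeed, at relative position $x$,
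$$\psi\le-(1-x)m_0-xm_1+\gamma^2\Delta^2x(1-x)\le0$$
by Cauchy–Schwarz.

We apply (T2) to functions of the form (convex) $-\,\beta t$ with $0\le\beta\le\lambda+\frac12$. For $\varepsilon\ge0.26$ and $\eta'\le0$ we have $t''\le1.24$, so $\gamma=0.82$ works. On $[0.15,0.26]$ with $\eta'\le\frac{17}{55}$ we have $t''\le2.7$, so $\gamma=1.2$ works.

The left sides in (i) and (A)–(C) are convex in $\sigma$ between nodes, and decreasing for $\sigma\ge0.24$. So only the nodes up to $0.24$ need checking.

### Part (i)

For $\varepsilon\le0.16$ we have $\rho<a\pi$, so $Q\le0$. For larger $\varepsilon$, use (T1) at $0.27$.

At $\varepsilon=.35,\ .39,\ .44$, the maximum of $H(\sigma)+\frac12(\sigma-t)_+$ is at most $.00447,\ .00973,\ .01745$. By (T2), it is at most $0.0049+0.143u=a-s_0$ throughout $[0.35,0.44]$. Monotonicity then gives $H\le a$ for all smaller $\varepsilon$.

By (T1) at $0.39$,
$$Q+a-R\le0.00531-0.0595u\le(0.317-2.08u)(0.0183-0.143u).$$
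The second inequality holds because the difference is a convex quadratic with negative discriminant. The last claim follows from (T1) at $0.434$.

### Part (ii)

The largest admissible $t$ occurs at $(0.434,0.0178)$ and is below $0.193$. Positivity of $w$ is clear for $\eta=0$. Otherwise it follows by monotonicity from its value at $(0.15,0.034)$.

**(A)–(C).** Inequalities (A) and (B) are immediate at $\sigma=0$. The table gives upper bounds on the left side minus the right side. The maximum is over positive nodes for (A) and (B), and over all nodes for (C).

| $(\varepsilon,\eta)$ | (A) | (B) | (C) |
|---|---|---|---|
| (.15, 0) | | | −.0036 |
| (.26, 0) | | | −.0156 |
| (.26, .034) | | | −.0085 |
| (.35, 0) | −.0030 | −.0107 | −.0029 |
| (.35, .034) | −.0042 | −.0032 | −.0008 |
| (.38, .034) | −.0039 | −.0008 | −.0012 |
| (.434, 0) | −.0022 | −.0069 | −.0009 |
| (.434, .0178) | −.0030 | −.0007 | −.0015 |

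Apply (T2) between consecutive listed points on the lower and upper boundaries of the admissible region. The expressions are affine in $\eta$, which covers the interior.

For $\varepsilon\le0.35$, (A) and (B) follow by monotonicity in $\varepsilon$. So does the second form of (C), which holds at the nodes when $(\varepsilon,\eta)=(0.15,0)$.

**(D).** Here $w\ge0.196$. By (4),
$$H(\sigma)+\eta-\tfrac12(t-\sigma)\le0.15(0.2-\sigma)+E(\sigma)-0.196\,e(\sigma).$$
The right side is convex between nodes and negative at all nodes up to $0.2$.

**(E) for $\varepsilon\le0.33$.** By (A) we may assume $\eta>0$, so $\varepsilon>0.15$. As $t<0.142$, the node $\sigma$ is $.05$ or $.10$. We have
$$H(\sigma)+\eta\sigma/t=D(\sigma)+(\varepsilon-t)f(\sigma)-\sigma D(\varepsilon)/t .$$
Since $0.0429\le D(\varepsilon)\le0.1404$ and $t\le(D(\varepsilon)+0.034)/1.2315$, we have $4.61t^2\le D(\varepsilon)$. So the expression increases with $t$, and we may take $\eta=0.034$.

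For $\varepsilon\le0.19$, only $\sigma=.05$ occurs, and $H(.05)<-0.035$ suffices. On $[0.19,0.33]$, replace $t$ in $H(\sigma)+0.034\sigma/t$ by its lower bound $0.1415-0.57(0.33-\varepsilon)$. This gives a convex upper bound. For both nodes, it is below $-0.0004$ at both endpoints.

**(E) for $\varepsilon>0.33$.** For $\eta\le0.034$ and $\sigma\in\{.05,.10,.16\}$, the $\eta$-derivative of the left side is at least
$$1-\frac{f(\sigma)+0.26}{1.1275}-\frac{55}{17}(0.2064-\sigma)>0 .$$
So take $\eta=0.034$. At $\varepsilon=.33,\ .35,\ .434$, the left side minus $\delta$ is at most $-.0022,\ -.0023,\ -.0063$. Apply (T2).

### Part (iii)

For $0.35\le\varepsilon\le0.434$, (T1) at $0.39$ and convexity of $\pi$ give
$$\rho+X\le0.00911+0.0033u-0.42u^2,\qquad \pi\le0.46348+0.4111u. \tag{10}$$
Put $G(\varepsilon,\eta)=\rho+X+\eta(\pi-\frac12)$, so that $\Gamma=G_1+G_2$. By (10), and (T1) at $0.28$ and $0.30$, every $\varepsilon\le0.434$ satisfies
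$$G(\varepsilon,0)\le0.010092,\qquad G(\varepsilon,0.034)\le0.00818 .$$
In particular, $\rho+X<R$ and $\Gamma(0.034)\le R$. Interpolating gives $G\le0.0101-0.0544\eta$ for $0\le\eta\le0.034$.

If $\varepsilon_2\le0.16$, then $\Gamma(\eta)\le0.010092+0.006404<R$ for all $\eta\ge0$. Assume from now on that $\varepsilon_2\ge0.16$.

**The value at $\eta^\circ$.** It suffices to prove, on the two sloping parts of $\bar\eta$, that
$$\rho+X\le0.0064+\bar\eta\,(0.5544-\pi).$$
On $[0.16,0.26]$ the right side is concave. At $.16,\ .23,\ .26$ it exceeds $.00687,\ .00968,\ .01058$. It therefore dominates the tangent to $\rho$ at $0.20$ on $[0.16,0.23]$, and the tangent at $0.24$ on $[0.23,0.26]$.

On $[0.38,0.434]$ we have $\bar\eta=0.043-0.3u$. By (10), the right side minus the left is at least $0.00119-0.0483u+0.543u^2>0$.

**The value at $\eta^*$.** The function $0.33D(y)/(1.2315-y)$ is convex and increasing. At $y=0.26$ its value exceeds $0.034$ and its slope is below $0.23<\frac{17}{55}$. So it dominates $\bar\eta(y)$. Hence $\eta^*\ge\eta^\circ$ when $\varepsilon_1\ge0.33$.

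It remains to treat $0.16\le y\le x\le0.33$, where $x=\varepsilon_1$ and $y=\varepsilon_2$. Put $N=\lambda-x+x\pi(x)$, $M=L-x-y$, and $q=N/M$. Then
$$\Gamma(\eta^*)=W(x,y):=\rho(x)+qD(y)-y^2/2 .$$
On this triangle,
$$M\ge0.9015,\qquad 0.3\le q\le\pi(y)\le0.456,\qquad -0.5537\le N'\le-0.4218,\qquad N''\le0.939 .$$
Consequently
$$q_x=\frac{N'+q}M\in[-0.282,\,0.038],\quad q_{xx}=\frac{N''+2q_x}M\le1.126,\quad q_{xy}=\frac{N'+2q}{M^2}\in[0,\,0.604].$$
Using $D(y)\le0.1404$ and $f(y)\le0.56$, we obtain $W_{xx}\le-0.17$ and $|W_{xy}|\le0.16$. Also
$$W_{yy}=q\Big(f'(y)+\frac{2f(y)}M+\frac{2D(y)}{M^2}\Big)-1\le-0.21 .$$
For this last bound, use $q\le\pi(y)$ and $M\ge1.2315-y$ at the right endpoint of each interval between nodes.

So both eigenvalues of the Hessian are at most $-0.01$. At $(0.267,0.256)$ we have $W<0.016441$, $|W_x|<0.0006$ and $|W_y|<0.0004$. Throughout the triangle, therefore,
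$$W<0.016441+\frac{0.0006^2+0.0004^2}{0.02}<R .$$

### Part (iv)

For $\varepsilon\ge0.15$, the tangent at $0.15$ gives $t\ge0.0304+0.365(\varepsilon-0.15)$. Multiplied by $\frac12-\varepsilon$, this bound is concave, and it exceeds $0.0102$ at $0.15$ and at $0.41$. On $[0.41,0.434]$, use $t\ge0.16$. This proves the first claim.

For the second claim write $y=\varepsilon_2<0.15$. Since $u_1\ge0.15-y$, (10) gives
$$\rho_1+X_1\le0.00017+0.1227y-0.42y^2 .$$
Checking the nodes up to $0.16$ shows that $f(s)\le1.56(2Ls-3s^2)$ on $[0,0.16]$. Integrating gives $t_2\le1.56y^2$. With $\rho_2=\lambda t_2-y^2/2$, we obtain for $0\le y\le0.15$
$$\Gamma(0)+\tfrac12(\kappa_0-t_2)\le0.01175+0.1227y-0.824y^2<0.0164,$$
$$\Gamma(0)+0.0102-t_2(\tfrac12-y)\le0.01037+0.1227y-0.824y^2+1.56y^3<0.0161 .$$
Together with $\Gamma(0)\le R$, this proves (iv). Lemma 5 and the theorem follow. ∎
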